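\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator{\err}{err}
\newcommand{\st}{\mathfrak s}
\newcommand{\thr}{\mathfrak t}
\newcommand{\E}{\mathbb E}

\title{Unavoidable patterns in classes of bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a finite class of VC-dimension $d$, star number $\st$ and threshold dimension $\thr$ has at most $(1+\st+\thr)^{\min(46d,\,37d+30)}$ members. The previous exponent was $961d$. This is a partial answer to a question of Hanneke and Shaeiri. We also determine the Erd\H os--Hajnal exponent for tournaments of VC-dimension $d$ up to a factor $2+o(1)$.
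\end{abstract}

\section{Introduction}

A binary matrix with sufficiently many distinct rows contains, after permuting rows and columns, a large identity matrix, a large complement of an identity matrix, or a large triangular matrix (see \cite{DOOV}, \cite{BB}). In the language of bipartite graphs, these are the induced matchings, co-matchings and half-graphs. The last of them is the finite form of the order property. In general the pattern may be only logarithmic in the number of rows. Hons \cite{Hons} proved that it has polynomial size when the VC-dimension is bounded.

Hanneke and Shaeiri \cite{HS} found the right order for the degree of that polynomial: a finite class of VC-dimension $d$, star number $\st$ and threshold dimension $\thr$ has at most $(1+\st+\thr)^{Cd}$ members. Their proof gives $C=961$. They show that $C$ cannot be less than $2$ and ask for its best value. We prove that one can take $C=46$ for every $d$, and that the exponent is at most $37d+30$: see Theorem \ref{th:main}. We fall short of a full answer, since the best constant remains undetermined.

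The plan of the proof is that of \cite{HS}. From that paper we take the weighting of shattered sets, the repeated joining of two subclasses after discarding the points of each on which the other varies, and the idea of following the product of the sizes of the three patterns. The gain comes from two places. First, Lemma \ref{lem:ball} passes to a subclass of small radius while losing only a factor independent of $d$. With the minimax theorem, this makes each join cheap. Second, Proposition \ref{prop:patterns} bounds the number of surviving points linearly in the product of the three sizes, with a loss of $5/4$ per join. The corresponding bound in \cite{HS} is quadratic, with a loss of $3/2$.

In the last section, we apply Lemma \ref{lem:ball} to tournaments. Nguyen, Scott and Seymour \cite{NSS} proved the Erd\H os--Hajnal property for graphs and tournaments of bounded VC-dimension, and \cite{HS} shows that the exponent for graphs has order $1/d$. We show that for tournaments it lies between $(1-o(1))/d$ and $(2+o(1))/d$.

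\section{Preliminaries}

A \emph{class} on a set $X$ is a subset $F\subseteq\{0,1\}^X$. It \emph{shatters} $S\subseteq X$ if every function $S\to\{0,1\}$ extends to a member of $F$. Its VC-dimension is the largest size of a shattered set. We write $\Delta(h,h')$ for the set of points at which two functions differ, and $\Dis(F)$ for the set of points at which $F$ is not constant.

A \emph{weight} is a function $w:X\to[0,\infty)$. For $S\subseteq X$, we set $w(S)=\sum_{x\in S}w(x)$.

\medskip\noindent
\underline{\textbf{Assumption}}: The set $X$ is finite, $d\geq 1$, and all classes have VC-dimension at most $d$.

\medskip
Finiteness of $X$ costs nothing, as the members of a finite class are distinguished by finitely many points.

\subsection{Patterns}

Let $h_1,\ldots,h_q\in F$ and let $x_1,\ldots,x_q$ be distinct points of a set $Y\subseteq X$. They form

\begin{itemize}
\item a \emph{matching} if $h_i(x_j)=1\iff i=j$;
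\item a \emph{co-matching} if $h_i(x_j)=1\iff i\neq j$;
\item a \emph{half-graph} if $h_i(x_j)=1\iff i\leq j$.
\end{itemize}

We let $\iota(F,Y)$, $\bar\iota(F,Y)$ and $\tau(F,Y)$ be the largest $q$ for which each of those exists, or $0$ if there is none. Set
\[\Pi(F,Y)=\iota(F,Y)\,\bar\iota(F,Y)\,\tau(F,Y).\]
All these quantities are monotone in $F$ and in $Y$.

The \emph{threshold dimension} of $F$ is $\thr=\tau(F,X)$. The \emph{star number} $\st$, introduced in \cite{HY}, is the largest $q$ for which there are $h_0,\ldots,h_q\in F$ and distinct points $x_1,\ldots,x_q$ such that, for $i,j\geq 1$, we have $h_i(x_j)\neq h_0(x_j)$ if and only if $i=j$. A matching or co-matching of size $q$ gives such a configuration of size $q-1$: take its last function as $h_0$ and drop its last point. Hence, using the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
\Pi(F,X)\leq(\st+1)^2\,\thr\leq\tfrac4{27}(1+\st+\thr)^3.
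\end{equation}

\subsection{Weighted shattering}

For a class $F$ and a weight $w$, define
\[\Sh_F(w)=\sum_{S\text{ shattered by }F}\ \prod_{x\in S}w(x).\]
This is monotone in $F$ and in $w$. If $F$ is non-empty, it shatters the empty set, so $\Sh_F(w)\geq\Sh_F(0)=1$.

Given $Q\subseteq X$, the \emph{$Q$-cells} of $F$ are the equivalence classes of the relation of agreeing on $Q$. We let $w_Q$ be the weight equal to $1$ on $Q$ and to $w$ elsewhere. Point (2) below is a weighted version of Pajor's form of the Sauer--Shelah lemma \cite{Pajor}.

\begin{lemma}\label{lem:sh}
Let $F$ be a class and let $w,u$ be weights.
\begin{enumerate}
\item For $\lambda\geq 1$, we have $\Sh_F(\lambda(w+u))\leq\lambda^d e^{u(X)}\Sh_F(w)$.
\item For $Q\subseteq X$, we have $\sum_B\Sh_B(w)\leq\Sh_F(w_Q)$, where $B$ ranges over the $Q$-cells of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The polynomial $\Sh_F$ has non-negative coefficients and degree at most $d$, which accounts for $\lambda^d$. As subsets of shattered sets are shattered, expanding the products gives
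\[\Sh_F(w+u)\leq\Sh_F(w)\prod_{x\in X}(1+u(x))\leq e^{u(X)}\Sh_F(w).\]

(2) Assume first that $Q=\{x\}$ and let $F_i=\{h\in F:h(x)=i\}$. A set $S$ shattered by $F_0$ or $F_1$ omits $x$ and is shattered by $F$. If it is shattered by both, then $S\cup\{x\}$ is also shattered by $F$. Since $w_Q(x)=1$, this gives the inequality. To go from $Q$ to $Q\cup\{x\}$, apply this case inside each $Q$-cell, and then the induction hypothesis to the weight $w_{\{x\}}$.
\end{proof}

\subsection{Prediction}

\begin{fact}[\cite{HLW}; see also \cite{Haussler}]\label{fact:edges}
If $F$ has VC-dimension at most $d$, then at most $d|F|$ unordered pairs of members of $F$ differ at exactly one point.
\end{fact}

Let $h$ be a uniformly random member of a non-empty class $F$. For $x\in X$ and $Q\subseteq X$, let $\err(x|Q)$ be the least probability of error of a rule that guesses $h(x)$ from $h|_Q$. It is achieved by taking the majority value in the $Q$-cell of $h$, and it can only decrease as $Q$ grows. The following consequence of Fact \ref{fact:edges} is essentially in \cite{Haussler}.

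\begin{lemma}\label{lem:err}
For every $Q\subseteq X$, we have $\sum_{x\in Q}\err(x|Q\setminus\{x\})\leq d$.
\end{lemma}
\begin{proof}
Let $\mu$ be the distribution of $h|_Q$. The sum is equal to $\sum\min(\mu(f),\mu(f'))$, taken over the unordered pairs $f,f'\in\{0,1\}^Q$ that differ at exactly one point. For $z>0$, let $e(z)$ be the number of such pairs inside $V_z=\{f:\mu(f)>z\}$. Each $V_z$ has VC-dimension at most $d$, so the sum is
\[\int_0^\infty e(z)\,dz\leq d\int_0^\infty|V_z|\,dz=d.\qedhere\]
\end{proof}

\section{Passing to a ball}

We think of $|F|/\Sh_F(w)$ as the size of $F$ relative to $w$. The next lemma says that by giving up a fixed proportion of the weight, we can move to a subclass of small radius and keep almost the same relative size.

\begin{lemma}\label{lem:ball}
Let $F$ be non-empty, $w$ a weight, $0<a<1$ and $\varepsilon>0$. Set $\kappa=(1+\varepsilon)/\varepsilon$. Then there are a non-empty $G\subseteq F$ and $c\in\{0,1\}^X$ such that:
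\begin{enumerate}
\item $w(\Delta(h,c))\leq(1+\varepsilon)d/a$ for all $h\in G$;
\item $\displaystyle\frac{|G|}{\Sh_G((1-a)w)}\geq\frac{|F|}{\kappa\Sh_F(w)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi(x)=\min(1,aw(x))$ and $w'=(1-a)w$. Choose $Q\subseteq X$ at random, including each point $x$ independently with probability $\pi(x)$. By Lemma \ref{lem:sh}(2) and multilinearity of $\Sh_F$,
\begin{equation}\label{eq:cells}
\E\sum_B\Sh_B(w')\leq\Sh_F(\pi+(1-\pi)w')\leq\Sh_F(w),
\end{equation}
where $B$ ranges over the $Q$-cells.

For a cell $B$, let $c_B$ be its pointwise majority function, with ties broken arbitrarily. Let $h\in F$ be uniformly random, independent of $Q$, and let $B(h)$ be its cell. A point with $aw(x)\geq 1$ always lies in $Q$, hence never in $\Delta(h,c_{B(h)})$. At every other point, $aw(x)=\pi(x)$. Therefore
\begin{align*}
\E\,aw(\Delta(h,c_{B(h)}))&=\sum_{x\in X}\pi(x)\,\E\err(x|Q)\\
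&\leq\sum_{x\in X}\pi(x)\,\E\err(x|Q\setminus\{x\})\\
&=\E\sum_{x\in Q}\err(x|Q\setminus\{x\})\ \leq\ d.
\end{align*}
The second equality holds because the event $x\in Q$ is independent of $Q\setminus\{x\}$, and the last inequality is Lemma \ref{lem:err}.

Let $G_B$ be the set of $h\in B$ with $w(\Delta(h,c_B))\leq(1+\varepsilon)d/a$. By Markov's inequality, $\E\sum_B|G_B|\geq|F|/\kappa$. Comparing with \eqref{eq:cells}, we find a value of $Q$ and a cell $B$ such that
\[\frac{|G_B|}{\Sh_B(w')}\geq\frac{|F|}{\kappa\Sh_F(w)}.\]
Take $G=G_B$ and $c=c_B$, and note that $\Sh_G(w')\leq\Sh_B(w')$.
\end{proof}

\section{Blocks}

\begin{definition}
A \emph{block} is a pair $(R,Y)$, where $R$ is a class and $Y\subseteq\Dis(R)$, obtained as follows.

$\bullet$ A block of height $0$ is a pair $(\{h,h'\},\{x\})$ with $h(x)\neq h'(x)$.

$\bullet$ If $(R_1,Y_1)$ and $(R_2,Y_2)$ are blocks of height $\ell$, then their \emph{join}
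\[\big(R_1\cup R_2,\ (Y_1\setminus\Dis(R_2))\cup(Y_2\setminus\Dis(R_1))\big)\]
is a block of height $\ell+1$.

\smallskip\noindent
We say that $(R,Y)$ is a block \emph{in} $F$ if $R\subseteq F$.
\end{definition}

The two sets of points in a join are disjoint, because $Y_i\subseteq\Dis(R_i)$. At each surviving point of $Y_1$ the class $R_2$ is constant, but its value may depend on the point. A pattern in the join can use only those points of $Y_1$ at which $R_2$ has the appropriate value. The following inequality controls the resulting loss.

\begin{lemma}\label{lem:54}
For $x,y,u,v\in[0,1]$, set
\[p=xu+y(1-v),\qquad p'=(1-x)v+(1-y)(1-u).\]
Then $\min(1,p)+\min(1,p')\leq 5/4$.
\end{lemma}
\begin{proof}
Let $\alpha=u-v$ and $\beta=x+y-1$. We have $p+p'=1+\alpha\beta$, so we may assume that $\alpha\beta>1/4$. Since $z(1-z)\leq 1/4$ for all $z$, it follows that $(1-|\alpha|)(1-|\beta|)<1/4$. If $\alpha$ and $\beta$ are positive, then
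\[p'\leq\big((1-x)+(1-y)\big)\big(v+(1-u)\big)=(1-\beta)(1-\alpha)<1/4.\]
If they are negative, then
\[p\leq(x+y)\big(u+(1-v)\big)=(1-|\beta|)(1-|\alpha|)<1/4.\qedhere\]
\end{proof}

\begin{prop}\label{prop:patterns}
If $(R,Y)$ is a block of height $\ell$ and $Z\subseteq Y$, then
\[|Z|\leq(5/4)^\ell\,\Pi(R,Z).\]
\end{prop}
\begin{proof}
We may assume that $Z$ is non-empty. As $Z\subseteq\Dis(R)$, the numbers $\iota=\iota(R,Z)$, $\bar\iota=\bar\iota(R,Z)$ and $\tau=\tau(R,Z)$ are at least $1$. This settles the case $\ell=0$.

Let now $(R,Y)$ be the join of two blocks $(R_1,Y_1)$ and $(R_2,Y_2)$ of height $\ell-1$. Write $Z=Z_1\cup Z_2$, where $Z_1\subseteq Y_1\setminus\Dis(R_2)$ and $Z_2\subseteq Y_2\setminus\Dis(R_1)$. For $e\in\{0,1\}$, let $Z_1^e$ be the set of points of $Z_1$ at which $R_2$ has constant value $e$. Define $Z_2^e$ symmetrically. We abbreviate $\iota(R_i,Z_i^e)$ to $\iota_i^e$, and likewise for $\bar\iota$ and $\tau$.

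Matchings in $(R_1,Z_1^0)$ and $(R_2,Z_2^0)$ combine into one matching, since both off-diagonal parts of the matrix are $0$. In the same way, co-matchings in $(R_1,Z_1^1)$ and $(R_2,Z_2^1)$ combine. A half-graph in $(R_1,Z_1^0)$ followed by one in $(R_2,Z_2^1)$ is a half-graph: the functions of the first are $1$ on the points of the second, and those of the second are $0$ on the points of the first. This also holds with the two blocks exchanged. Thus
\[\iota_1^0+\iota_2^0\leq\iota,\qquad\bar\iota_1^1+\bar\iota_2^1\leq\bar\iota,\qquad\tau_1^0+\tau_2^1\leq\tau,\qquad\tau_2^0+\tau_1^1\leq\tau.\]

Set $x=\iota_1^0/\iota$, $y=\bar\iota_1^1/\bar\iota$, $u=\tau_1^0/\tau$, $v=\tau_2^0/\tau$ and $U=(5/4)^{\ell-1}\iota\bar\iota\tau$. We apply the induction hypothesis to each of the four sets $Z_i^e$, bounding the remaining factor of $\Pi$ by monotonicity. This gives
\begin{align*}
|Z_1^0|&\leq xu\,U,&|Z_1^1|&\leq y(1-v)\,U,\\
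|Z_2^0|&\leq(1-x)v\,U,&|Z_2^1|&\leq(1-y)(1-u)\,U.
\end{align*}
The induction hypothesis applied to the whole of $Z_i$ also gives $|Z_i|\leq U$. By Lemma \ref{lem:54}, $|Z|\leq\frac54U$.
\end{proof}

\section{Constructing blocks}

A join is only useful if each of the two classes is constant on most points of the other block. To arrange this, we prove by induction that a block can be found whose set of disagreement is small for a weight given in advance.

\medskip\noindent
\underline{\textbf{Assumption}}: In this section, $0<a<1$, $\lambda\geq 1$ and $\varepsilon,m,A>0$ are constants such that
\begin{equation}\label{eq:param}
\frac{2A}{\lambda(1-a)}+\frac{2(1+\varepsilon)}{a}\leq A\qquad\text{and}\qquad\frac{A}{\lambda m}\leq\frac1{20}.
\end{equation}
We set $\kappa=(1+\varepsilon)/\varepsilon$ and $K=\kappa(\lambda e^m)^d$.

\begin{prop}\label{prop:blocks}
Let $F$ be a non-empty class and $w$ a weight. If $|F|>\kappa K^\ell\Sh_F(w)$, then there is a block $(R,Y)$ of height $\ell$ in $F$ such that $|Y|\geq 1.9^\ell$ and $w(\Dis(R))\leq Ad$.
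\end{prop}
\begin{proof}
We argue by induction on $\ell$, for all $F$ and $w$ at once. Let $G\subseteq F$ be given by Lemma \ref{lem:ball}. Then
\begin{equation}\label{eq:G}
|G|>K^\ell\Sh_G((1-a)w),
\end{equation}
and any $h,h'\in G$ satisfy
\begin{equation}\label{eq:diam}
w(\Delta(h,h'))\leq 2(1+\varepsilon)d/a.
\end{equation}
If $\ell=0$, then $G$ has two distinct members by \eqref{eq:G}. With any point at which they differ, they form the required block, by \eqref{eq:diam} and \eqref{eq:param}.

Assume that $\ell>0$. Let $\mathcal B$ be the finite set of blocks $(R,Y)$ of height $\ell-1$ in $G$ such that
\[|Y|\geq 1.9^{\ell-1}\qquad\text{and}\qquad w(\Dis(R))\leq\frac{Ad}{\lambda(1-a)}.\]

\smallskip\noindent
\underline{Claim}: For every probability measure $\nu$ on $X$, there is $(R,Y)\in\mathcal B$ such that $\nu(\Dis(R))\leq 1/20$.

\smallskip\noindent
\emph{Proof}: Let $w_\nu=\lambda\big((1-a)w+md\,\nu\big)$. By Lemma \ref{lem:sh}(1),
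\[\Sh_G(w_\nu)\leq(\lambda e^m)^d\Sh_G((1-a)w).\]
Hence \eqref{eq:G} gives $|G|>\kappa K^{\ell-1}\Sh_G(w_\nu)$. By induction, there is a block $(R,Y)$ of height $\ell-1$ in $G$ with $|Y|\geq 1.9^{\ell-1}$ and $w_\nu(\Dis(R))\leq Ad$. The first summand of $w_\nu$ shows that this block lies in $\mathcal B$. The second shows that $\nu(\Dis(R))\leq A/(\lambda m)\leq 1/20$.

\smallskip
By the minimax theorem, there is therefore a probability distribution on $\mathcal B$ under which every point of $X$ lies in $\Dis(R)$ with probability at most $1/20$. Draw $(R_1,Y_1)$ and $(R_2,Y_2)$ independently from it and let $(R,Y)$ be their join. Conditionally on either block, each of its points survives with probability at least $19/20$. Thus
\[\E|Y|\geq 2\cdot\tfrac{19}{20}\cdot 1.9^{\ell-1}=1.9^\ell,\]
and we fix an outcome with $|Y|\geq 1.9^\ell$.

Finally, pick $h_1\in R_1$ and $h_2\in R_2$. Then
\[\Dis(R)\subseteq\Dis(R_1)\cup\Dis(R_2)\cup\Delta(h_1,h_2).\]
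By the definition of $\mathcal B$, \eqref{eq:diam} and \eqref{eq:param}, this set has weight at most $Ad$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{th:main}
Let $H$ be a finite class with at least two members, of VC-dimension $d$, star number $\st$ and threshold dimension $\thr$. Let $D=\min(46d,\,37d+30)$. Then
\[|H|\leq(1+\st+\thr)^D.\]
Furthermore, $H$ contains a matching, a co-matching or a half-graph of size at least $\frac34|H|^{1/D}$.
\end{thm}
\begin{proof}
Let $g=1.9\cdot\frac45=1.52$, $\theta=\ln K/\ln g$ and $\Pi=\Pi(H,X)\geq 1$. Let $\ell$ be the least integer such that $g^\ell>\Pi$. By Proposition \ref{prop:patterns}, there is no block $(R,Y)$ of height $\ell$ in $H$ with $|Y|\geq 1.9^\ell$. Proposition \ref{prop:blocks}, applied with $w=0$, then gives $|H|\leq\kappa K^\ell$. Since $\kappa\leq K=g^\theta$ and $g^{\ell-1}\leq\Pi$, we obtain
\begin{equation}\label{eq:final}
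|H|\leq g^{(\ell+1)\theta}\leq(g^2\,\Pi)^\theta.
\end{equation}

We use two choices of constants. Both satisfy \eqref{eq:param}.
\[
\begin{array}{ccccc|c}
a&\lambda&\varepsilon&m&A&K\\ \hline
7/8&128&1&5/6&16/3&2\,(128\,e^{5/6})^d\leq 590^d\\
5/6&64&1/64&15/16&3&65\,(64\,e^{15/16})^d\leq 65\cdot 164^d
\end{array}
\]
We have $\ln g>0.4187$, $\ln 590<6.381$, $\ln 164<5.1$ and $\ln 65<4.175$. Hence the first choice gives $3\theta\leq 46d$ and the second gives $3\theta\leq 37d+30$. Take the better of the two, so that $3\theta\leq D$.

As $g^2<27/4$, the first statement follows from \eqref{eq:final} and \eqref{eq:amgm}. For the second, let $r$ be the largest size of one of the three patterns. Then $\Pi\leq r^3$ and $g^2<(4/3)^3$, so \eqref{eq:final} gives $|H|\leq(4r/3)^D$.
\end{proof}

\section{Tournaments}

This section uses only Lemmas \ref{lem:sh} and \ref{lem:ball}. The \emph{VC-dimension} of a tournament is that of the family of its out-neighborhoods. Let $c(d)$ be the supremum of the numbers $c$ such that, for all large $n$, every tournament on $n$ vertices of VC-dimension at most $d$ has a transitive subtournament of size $n^c$.

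Fix such a tournament, with vertex set $X$. We identify a vertex with the indicator function of its out-neighborhood. This is injective, since $u\to v$ implies $v\in\Delta(u,v)$. For a set $R$ of vertices, let $D(R)=R\cup\Dis(R)$. A vertex outside $D(R)$ either beats all of $R$ or is beaten by all of $R$.

Since points are now also members of the class, we can join many sets at once. We do so by running the usual greedy proof of Ramsey's theorem with sets in place of vertices.

\begin{prop}\label{prop:tournament}
Let $q\geq 2$ be an integer and $K=2\cdot 4^q(4e^4q)^d$. Let $F\subseteq X$ be non-empty and let $w$ be a weight. If $|F|\geq K^{\ell+1}\Sh_F(w)$, then there is a transitive $R\subseteq F$ with $|R|=q^\ell$ and $w(D(R))\leq 8d$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:ball} to the weight $qw$, with $a=1/2$ and $\varepsilon=1$. We obtain $G\subseteq F$ and $c$ such that $w(\Delta(v,c))\leq 4d/q$ for all $v\in G$. As $\Sh_F(qw)\leq q^d\Sh_F(w)$, we also have
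\begin{equation}\label{eq:T}
|G|\geq 4^qK^\ell(4e^4)^d\,\Sh_G(qw/2).
\end{equation}
If $\ell=0$, take two vertices $u\to v$ in $G$. Then $w(v)\leq w(\Delta(u,v))\leq 8d$, so $R=\{v\}$ works.

Assume that $\ell>0$. We build sets $G=G_1\supseteq\cdots\supseteq G_q$ with $|G_i|\geq 4^{1-i}|G|$, along with transitive sets $R_i\subseteq G_i$. Given $G_i$, let $\nu$ be the uniform probability measure on it and set
\[w_i=4(qw/2+4d\,\nu)=2qw+16d\,\nu.\]
By \eqref{eq:T} and Lemma \ref{lem:sh}(1), $|G_i|\geq K^\ell\Sh_{G_i}(w_i)$. By induction, there is a transitive $R_i\subseteq G_i$ of size $q^{\ell-1}$ with $w_i(D(R_i))\leq 8d$. In particular,
\[w(D(R_i))\leq 4d/q\qquad\text{and}\qquad\nu(D(R_i))\leq 1/2.\]
Split $G_i\setminus D(R_i)$ into the vertices that beat $R_i$ and those beaten by $R_i$, and let $G_{i+1}$ be the larger part.

The sets $R_i$ are disjoint, and each of them either beats all later ones or is beaten by all later ones. Hence their union $R$ is transitive, of size $q^\ell$. Picking $v_i\in R_i$, we have
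\[D(R)\subseteq\bigcup_{i\leq q}\big(D(R_i)\cup\Delta(v_i,c)\big),\]
and this set has weight at most $q(4d/q+4d/q)=8d$.
\end{proof}

The upper bound in the next theorem adapts the sparse random graph example of \cite{FPS}.

\begin{thm}
For $d\geq 11$, we have
\[\frac{1}{d\,(1+8/\ln d)}\leq c(d)\leq\frac{2}{d-4}.\]
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:tournament} with $F=X$, $w=0$ and $q=d$. For large $n$, it gives a transitive set of size at least $d^{-2}n^{\ln d/\ln K}$. Since $K\leq(e^8d)^d$, the lower bound follows.

For the upper bound, let $h=\lfloor(d-3)/2\rfloor\geq 4$ and $p=n^{-1/h}$. Start with a transitive tournament on $n$ vertices and reverse each edge independently with probability $p$.

Let $S$ be a set of $2h+4$ vertices, divided into $h+2$ consecutive pairs along the original order. Call a subset of $S$ \emph{balanced} if it contains exactly one vertex of each pair. Before the reversals, the out-neighborhood of a vertex $v\notin S$ meets $S$ in a segment that splits at most one pair. So $v$ has a given balanced set as its trace with probability at most $p^{h+1}$. These events are independent for distinct vertices $v\notin S$. If $S$ is shattered, then at least $M=2^{h+2}-(2h+4)$ balanced sets are the traces of distinct vertices outside $S$. This has probability
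\[O_h\big((np^{h+1})^M\big)=O_h(n^{-M/h}).\]
For $h\geq 4$ we have $M/h>2h+4$. By the union bound over $S$, with high probability the VC-dimension is at most $2h+3\leq d$.

A set of $k$ vertices contains $\lfloor k/3\rfloor^2$ edge-disjoint triples. For large $n$, each of them is cyclic with probability at least $p(1-p)^2\geq p/4$. Thus the expected number of transitive sets of size $k$ is at most
\[n^k\exp\big(-p\lfloor k/3\rfloor^2/4\big),\]
which tends to $0$ for $k=\lceil 40\,n^{1/h}\ln n\rceil$. Hence $c(d)\leq 1/h\leq 2/(d-4)$.
\end{proof}

\end{document}
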